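\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,mathtools,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\title{\bf \Large An Asymptotically Sharp Bound on the Spectral Gap of Stiffness Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $d$-dimensional algebraic connectivity $a_d(G)$ of a graph $G=(V,E)$ is the supremum, over all placements $p:V\to\R^d$, of the first nontrivial eigenvalue of the stiffness matrix $L(G,p)$. We prove that every graph on $n\ge d+1$ vertices satisfies
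\[
a_d(G)\le (1+o(1))\,\frac{|E|}{dn-\binom{d+1}{2}},
\]
where $o(1)\to0$ as $d\to\infty$, uniformly in $G$. This is half of the bound given by the trace, and the constant is best possible.

As consequences, we obtain the high-dimensional asymptotics of $a_d$ for complete graphs, for random graphs, and for optimal rigidity expanders of large degree. For complete graphs we also prove the explicit bound $a_d(K_n)\le \frac{n}{2(d-1)}+1$ for $d\ge3$ and $n\ge2d$. Hence the value $n/(2d)$ conjectured by Lew, Nevo, Peled and Raz is asymptotically correct. For centrally symmetric placements, we show that $n/(2d)$ is an upper bound with no error term.
\end{abstract}

\section{Introduction}

A bar-joint framework is rigid if its bars prevent every continuous deformation of its shape. The oldest result on the subject is a counting condition that goes back to Maxwell: a generic rigid framework on $n\ge d+1$ joints in $\R^d$ has at least $dn-\binom{d+1}{2}$ bars. The reason is algebraic. By the work of Asimow and Roth~\cite{AR}, such a framework is rigid exactly when its rigidity matrix has rank $dn-\binom{d+1}{2}$.

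The rank does not tell how strongly a framework resists deformation. That information is carried by the eigenvalues of the stiffness matrix, which plays the role of the graph Laplacian. Jord\'an and Tanigawa~\cite{JT} used these eigenvalues to extend Fiedler's algebraic connectivity~\cite{Fiedler} to higher dimensions, and applied the new parameter to the rigidity of random subgraphs. It has since been studied for complete graphs, rigidity expanders and graph blow-ups~\cite{AGMP,JL,LNPR1,LNPR2}. In this paper we determine, in high dimensions, how large this parameter can be for a given number of edges.

Let $G=([n],E)$ be a graph with $n\ge d+1$, and let $p:[n]\to\R^d$. Write $p_i=p(i)$. Put $d_{ij}=(p_i-p_j)/\|p_i-p_j\|$ if $p_i\ne p_j$, and $d_{ij}=0$ otherwise. The \emph{normalized rigidity matrix} $R(G,p)$ has the column $(1_i-1_j)\otimes d_{ij}$ for each edge $ij$, where $1_1,\dots,1_n$ is the standard basis of $\R^n$. The \emph{stiffness matrix} is
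\[
L(G,p)=R(G,p)R(G,p)^T .
\]
Its $\binom{d+1}{2}$ smallest eigenvalues are zero. We call the next one the \emph{spectral gap} and denote it by $\lambda(G,p)$. The \emph{$d$-dimensional algebraic connectivity} of $G$ is
\[
a_d(G)=\sup\{\lambda(G,p)\mid p:[n]\to\R^d\}.
\]
Thus $a_1(G)$ is the usual algebraic connectivity, and $a_d(G)>0$ if and only if $G$ is generically rigid in $\R^d$.

Two general upper bounds are known. The inequality $a_d(G)\le a_1(G)$ was proved in~\cite{AGMP,LNPR2}. Also, the trace of $L(G,p)$ is at most $2|E|$, so
\begin{equation}\label{eq:trace}
a_d(G)\le\frac{2|E|}{dn-\binom{d+1}{2}} .
\end{equation}
For $d\le2$ the constant $2$ cannot be lowered, since $a_1(K_n)=n$ and $a_2(K_n)=n/2$; see~\cite{JT}. For $d\ge3$, even the complete graph has proved difficult. Lew, Nevo, Peled and Raz showed that $a_d(K_{d+1})=1$~\cite{LNPR1}, and obtained the following estimates.

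\begin{lemma}[\cite{LNPR1,LNPR2}]\label{lem:known}
For $d\ge3$ and $n\ge2d$,
\[
\frac12\left\lfloor\frac nd\right\rfloor\le a_d(K_n)\le\frac{2n}{3(d-1)}+\frac13 .
\]
\end{lemma}

The lower bound is a case of their partition theorem, which is also the source of their rigidity expanders. Here $G(V_a,V_b)$ is the bipartite subgraph of $G$ between $V_a$ and $V_b$.

\begin{lemma}[\cite{LNPR2}]\label{lem:partition}
Let $d\ge2$, and let $V_1,\dots,V_d$ be a partition of the vertices of $G$ into sets of size at least two. Then
\[
a_d(G)\ge\min\Big\{\min_a a_1(G[V_a]),\ \tfrac12\min_{a<b}a_1(G(V_a,V_b))\Big\}.
\]
\end{lemma}

The two sides of Lemma~\ref{lem:known} differ by a factor of at least $4/3$ in every dimension. Lew et al.\ predicted that the lower one is essentially correct.

\begin{conjecture}[\cite{LNPR2}]\label{conj}
Let $d\ge3$. Then $a_d(K_n)=1$ for $d+1\le n\le2d$, and $a_d(K_n)=n/(2d)$ for $n\ge2d$.
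\end{conjecture}

The upper bound in Lemma~\ref{lem:known} is proved by showing that the $n$ largest eigenvalues of $L(K_n,p)$ use up a third of the trace. These eigenvalues are well understood when the points lie on the unit sphere, have centroid $0$, and take at least three values. The largest is $n$~\cite{JT}, the number $n/2$ has multiplicity at least $n-1$~\cite{LNPR1}, and Wang and Lu~\cite{WL} recently proved that no eigenvalue lies in between. So for these frameworks about half of the trace contributes nothing to the spectral gap. Our main result says that in high dimensions the same factor of two is lost for every graph and every placement.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is $d_0$ such that, for all $d\ge d_0$, every graph $G=([n],E)$ with $n\ge d+1$ satisfies
\[
a_d(G)\le(1+\eps)\,\frac{|E|}{dn-\binom{d+1}{2}} .
\]
\end{theorem}

Theorem~\ref{thm:main} is a quantitative form of Maxwell's count: a spectral gap of $\lambda$ requires $(1-o(1))\lambda$ times as many edges as rigidity does. At the lowest possible density this was known. Lew et al.~\cite{LNPR2} proved that minimally rigid graphs have $a_d\le1$ when $d\ge3$, and that equality holds for a generalized star of every order $n\ge d+1$. Hence the factor $1+\eps$ cannot be replaced by a constant below $1$, for any $n$.

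The bound is attained at higher densities as well. Let $A_d(k)$ be the limit superior, as $n\to\infty$, of the largest value of $a_d(G)$ among $k$-regular graphs on $n$ vertices. For $d=1$, the Alon--Boppana theorem~\cite{Nilli} and the existence of Ramanujan graphs~\cite{MSS} give $A_1(k)=k-2\sqrt{k-1}$ for $k\geq3$. This is asymptotic to the trace bound $k/d$. High dimensions behave differently.

\begin{corollary}\label{cor}
Let $d\to\infty$, with the other parameters depending on $d$.
\begin{enumerate}[\rm(i)]
\item If $d$ divides $k$ and $k/d\to\infty$, then $A_d(k)=(1+o(1))\,k/(2d)$.
\item If $n\xi/(d\log n)\to\infty$, then with probability tending to $1$ the binomial random graph satisfies $a_d(G(n,\xi))=(1+o(1))\,n\xi/(2d)$.
\end{enumerate}
\end{corollary}

To prove Theorem~\ref{thm:main}, we attach to each point configuration a family of test motions that stretches every pair of points by a small amount. The family does not depend on $G$. For a well-spread configuration one can use the motions $x\mapsto\ip{v}{x}\Omega x/\|x\|^2$ with $\Omega$ skew-symmetric. For a clustered configuration, a constant fraction of their squared norm may lie in the space of trivial motions, and the constant is lost. We therefore split each point into a structured part and a well-spread remainder. The motions are built from the remainders, and the structured parts are handled by giving up a small fraction of the $d$ directions at each vertex.

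For complete graphs, separate arguments give a much smaller error term in every dimension $d\ge3$.

\begin{theorem}\label{thm:complete}
Let $d\ge3$ and $n\ge2d$.
\begin{enumerate}[\rm(i)]
\item We have $a_d(K_n)\le\dfrac{n}{2(d-1)}+1$.
\item If the multiset $\{p_1,\dots,p_n\}$ affinely spans $\R^d$ and is centrally symmetric, then $\lambda(K_n,p)\le n/(2d)$.
\end{enumerate}
\end{theorem}

Together with Lemma~\ref{lem:known}, part~(i) gives
\[
a_d(K_n)=\frac n{2d}+O\Big(\frac n{d^2}+1\Big)\qquad(n\ge2d),
\]
so Conjecture~\ref{conj} holds to leading order as $d\to\infty$ and $n/d\to\infty$. Part~(ii) is an equality when the points are distributed evenly among the vertices of a regular cross-polytope~\cite{LNPR1}.

Section~2 contains the linear algebra that we need. In Section~3 we decompose an arbitrary configuration and prove Theorem~\ref{thm:main} and Corollary~\ref{cor}. Section~4 treats complete frameworks and proves Theorem~\ref{thm:complete}. Some questions are raised in Section~5.

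\section{Preliminaries}

All spaces are finite-dimensional and Euclidean. We write $X^T$ for the adjoint of a linear map $X$, $\|X\|$ for its operator norm, and $\|X\|_F$ for its Frobenius norm. For $x\ne0$ put $\hat x=x/\|x\|$. We use two standard facts: $\|\hat x-\hat y\|\le2\|x-y\|/\|x\|$ for nonzero $x,y$, and the difference of two orthogonal projections has norm at most $1$.

We say that $p$ is in \emph{general position} if it is injective, its image affinely spans $\R^d$, and any $d$ of the vectors $p_i$ are linearly independent. It is enough to consider such $p$ when bounding $a_d(G)$. Indeed, given any $p$, let $G'$ consist of the edges of nonzero length. Then $L(G,p')\succeq L(G',p')$ for all $p'$, and $L(G',p')\to L(G,p)$ as $p'\to p$.

Suppose that the image of $p$ affinely spans $\R^d$. The \emph{trivial motions} $(\Omega p_i+t)_{i\in[n]}$, with $\Omega$ skew-symmetric and $t\in\R^d$, form a subspace of $\ker L(G,p)$ of dimension $\binom{d+1}2$. Let $\Pi$ be the orthogonal projection onto this subspace. Then
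\begin{equation}\label{eq:gap}
L(G,p)\succeq\lambda(G,p)\,(I-\Pi).
\end{equation}

\begin{lemma}\label{lem:test}
Suppose that the image of $p$ affinely spans $\R^d$. Let $\Theta_1,\dots,\Theta_n$ be linear maps from $\R^d$ to a common space, and put $\Theta(x_1,\dots,x_n)=\sum_i\Theta_ix_i$. Then
\[
\lambda(G,p)\Big(\sum_{i=1}^n\|\Theta_i\|_F^2-\|\Theta\Pi\|_F^2\Big)\le\sum_{ij\in E}\|(\Theta_i-\Theta_j)d_{ij}\|^2 .
\]
Moreover, let $f_0,\dots,f_d\in\R^n$ be an orthonormal basis of the space of functions $i\mapsto\ip{v}{p_i}+b$, where $v\in\R^d$ and $b\in\R$. Then
\[
\|\Theta\Pi\|_F^2\le\sum_{k=0}^d\Big\|\sum_{i=1}^nf_k(i)\Theta_i\Big\|_F^2 .
\]
\end{lemma}

\begin{proof}
For the first inequality, multiply \eqref{eq:gap} by $\Theta$ on the left and by $\Theta^T$ on the right, and take traces. For the second, note that the trivial motions lie in $\operatorname{span}(f_0,\dots,f_d)\otimes\R^d$. The right-hand side is the squared Frobenius norm of the restriction of $\Theta$ to this larger space.
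\end{proof}

We next define the maps that will serve as the $\Theta_i$. For a space $\cE$, give $\Lambda^2\cE$ the inner product $\ip{a\wedge b}{a'\wedge b'}=\ip a{a'}\ip b{b'}-\ip a{b'}\ip b{a'}$. For a unit vector $u\in\cE$ let
\[
\Phi_u:\cE\to\cE\otimes\Lambda^2\cE,\qquad\Phi_uv=u\otimes(u\wedge v).
\]
This expression is quadratic in $u$, so there is a linear map $S\mapsto\Phi(S)$ on symmetric operators with $\Phi(uu^T)=\Phi_u$. Checking on operators of rank one, we get
\begin{equation}\label{eq:Phi}
\Phi(S)^T\Phi(S')=\tr(SS')\,I-S'S .
\end{equation}
In particular $\|\Phi(S)\|\le\|S\|_F$. Also $\Phi_u^T\Phi_u=I-uu^T$, so $\Phi_u$ is an isometry on $u^\perp$.

The following estimate is the source of the constant in Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:pair}
Let $z,z'\in\cE$ be nonzero, and put $u=z/\|z\|$ and $u'=z'/\|z'\|$. Let $P,P'$ be orthogonal projections on $\cE$ with $Pz=0$ and $P'z'=0$.
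\begin{enumerate}[\rm(i)]
\item We have $\|\Phi_uP-\Phi_{u'}P'\|\le1+2\|u-u'\|$.
\item Let $w=\zeta+\alpha+\beta+z-z'$, where $P\zeta=P'\zeta=P\alpha=P'\beta=0$. Suppose that $|\ip\alpha\beta|\le\kappa^2$, and that the inner products of $\alpha$ and $\beta$ with $u$ and $u'$ are all at most $\kappa$ in absolute value. Then
\[
\|\Phi_uPw-\Phi_{u'}P'w\|\le\Big(\|\alpha\|^2+\|\beta\|^2+\|z-z'\|^2+4\kappa(\kappa+\|z\|+\|z'\|)\Big)^{1/2}+2\kappa .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), write the operator as $\Phi_u(P-P')+(\Phi_u-\Phi_{u'})P'$, and use the bound $\|uu^T-u'u'^T\|_F\le2\|u-u'\|$.

For (ii), put $c=\ip u{u'}$. We first find $\Psi_0\in\cE\otimes\Lambda^2\cE$ such that
\begin{equation}\label{eq:Psi0}
\|\Psi_0\|\le\|z-z'\|,\qquad\Phi_u^T\Psi_0=-\|z'\|(u'-cu),\qquad\Phi_{u'}^T\Psi_0=\|z\|(u-cu').
\end{equation}
If $c=\pm1$, take $\Psi_0=0$. Otherwise take $\Psi_0=\psi\otimes(u\wedge u')$, where $\psi\in\operatorname{span}(u,u')$ is determined by $\ip\psi u=-\|z'\|$ and $\ip\psi{u'}=-\|z\|$. The two equalities follow from the definition of $\Phi_u$ and $\Phi_{u'}$. The norm bound holds because $\|\psi\|^2=\|z-z'\|^2/(1-c^2)$ and $\|u\wedge u'\|^2=1-c^2$.

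Now let $\Psi=\Phi_{u'}\alpha+\Phi_u\beta+\Psi_0$. By \eqref{eq:Phi} and \eqref{eq:Psi0},
\[
P\Phi_u^T\Psi=P\big(c^2\alpha-c\ip u\alpha u'+\beta-z'\big)=Pw-c\ip u\alpha Pu' .
\]
In the same way, $P'\Phi_{u'}^T\Psi=P'w-c\ip{u'}\beta P'u$. The operators $Q=\Phi_uP\Phi_u^T$ and $Q'=\Phi_{u'}P'\Phi_{u'}^T$ are orthogonal projections, since $\Phi_u$ and $\Phi_{u'}$ are isometries on the ranges of $P$ and $P'$. Therefore
\[
\|\Phi_uPw-\Phi_{u'}P'w\|\le\|(Q-Q')\Psi\|+2\kappa\le\|\Psi\|+2\kappa .
\]
Finally, \eqref{eq:Phi} and \eqref{eq:Psi0} give
\[
|\ip{\Phi_{u'}\alpha}{\Phi_u\beta}|\le2\kappa^2,\qquad|\ip{\Phi_{u'}\alpha}{\Psi_0}|\le2\kappa\|z\|,\qquad|\ip{\Phi_u\beta}{\Psi_0}|\le2\kappa\|z'\| .
\]
Expanding $\|\Psi\|^2$ completes the proof.
\end{proof}

The last lemma of this section spreads out the directions of the points while modifying only a subspace of small dimension. It is a constrained variant of the radial isotropic position of Barthe~\cite{Barthe} and Forster~\cite{Forster}.

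\begin{lemma}\label{lem:forster}
Let $p$ be in general position and let $0<m<d$. There is a symmetric matrix $M$ with $0\prec M\preceq I$ such that the range $A$ of $I-M$ has dimension at most $m$, and the vectors $q_i=Mp_i$ satisfy
\[
\sum_{i=1}^n\hat q_i\hat q_i^{\,T}\preceq\frac nm\,I .
\]
\end{lemma}

\begin{proof}
On the set $0\prec X\preceq I$, consider
\[
F(X)=\frac nm\log\det X-\sum_{i=1}^n\log\ip{Xp_i}{p_i}.
\]
By general position and compactness, there is $c>0$ such that, for $1\le k\le d$, no subspace of dimension $k-1$ is within distance $c$ of $k$ of the points. Let $x_1\le\dots\le x_d$ be the eigenvalues of $X$. Considering the span of the first $k-1$ eigenvectors, we see that the $k$-th smallest of the numbers $\ip{Xp_i}{p_i}$ is at least $c^2x_k$. The remaining $n-d$ numbers are at least $c^2x_d\ge c^2(\det X)^{1/d}$. Hence
\[
F(X)\le\Big(\frac nm-\frac nd\Big)\log\det X-2n\log c .
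\]
This tends to $-\infty$ as $\det X\to0$, so $F$ attains its maximum at some $X$.

Let $Y$ be the gradient of $F$ at $X$. Every direction $-vv^T$ is feasible, so $Y\succeq0$. The direction $I-X\succeq0$ is also feasible, so $\tr(Y(I-X))\le0$, and thus $Y(I-X)=0$. Put $M=X^{1/2}$. Then $A$ is also the range of $I-X$, and it is invariant under $M$. It follows that
\[
MYM=\frac nm\,I-\sum_{i=1}^n\hat q_i\hat q_i^{\,T}
\]
is positive semidefinite and vanishes on $A$. Since $\sum_i\hat q_i\hat q_i^{\,T}$ has trace $n$, we get $\frac nm\dim A\le n$.
\end{proof}

\section{A decomposition of configurations and proof of Theorem~\ref{thm:main}}

Throughout this section, $0<\eps<1/100$ is sufficiently small, $\delta=\eps^{17}$, and $d$ is large in terms of $\eps$. Constants in $O(\cdot)$ are absolute. We fix $p$ in general position and apply Lemma~\ref{lem:forster} with $m=\eps d$. This gives distinct nonzero points $q_1,\dots,q_n$ and a subspace $A$ with $\dim A\le\eps d$ such that
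\begin{equation}\label{eq:q}
p_i-q_i\in A,\qquad\|q_i-q_j\|\le\|p_i-p_j\|,\qquad\sum_{i=1}^n\hat q_i\hat q_i^{\,T}\preceq\frac n{\eps d}\,I .
\end{equation}

\subsection{Local centers and scales}

We first give each point a scale $r_i$ and a nearby center $o_i$. We also construct unit vectors $\gamma_i$ that vary slowly at scale $\eps r_i$ but are nearly orthogonal for most pairs. They will replace the remainder of a point when that remainder is too small.

\begin{lemma}\label{lem:centers}
Suppose that $n\ge d/\eps$. For $i\in[n]$ there are numbers $r_i>0$, points $o_i\in\R^d$, sets $\cD_i^0$ of unit vectors in $\R^d$, and unit vectors $\gamma_i$ in an auxiliary space $\cE_0$, with the following properties.
\begin{enumerate}[\rm(i)]
\item $\|q_i-o_i\|\le10r_i$ and $|\cD_i^0|\le\eps^{-3}$ for all $i$, and $|\bigcup_i\cD_i^0|\le\eps^{-4}d$.
\item Each $o_i-o_j$ is a linear combination of elements of $\cD_i^0\cup\cD_j^0$ in which the absolute values of the coefficients sum to at most $2\|o_i-o_j\|$.
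\item $\|r_i\gamma_i-r_j\gamma_j\|\le2\eps^{-1}\|q_i-q_j\|$ for all $i,j$.
\item $\sum_{i,j}\ip{\gamma_i}{\gamma_j}^4\le2\eps n^2/d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\nu=\eps n/d\ge1$. Let $\rho_i>0$ be the least radius for which the closed ball about $q_i$ contains more than $\nu$ of the points, and call this the ball of $i$. Put
\[
r_i=\min\{\rho_i,\ \|q_i\|/10\}.
\]
Then $|r_i-r_j|\le\|q_i-q_j\|$, and at most $\nu$ indices $j$ satisfy $\|q_i-q_j\|<r_i$.

If $r_i<\rho_i$, put $o_i=0$ and $\cD_i^0=\emptyset$. Go through the other indices in increasing order of $\rho_i$, and select an index if its ball is disjoint from the balls selected earlier. The set $Y$ of selected indices has size at most $n/\nu=d/\eps$. For each $i$ with $r_i=\rho_i$ there is $y\in Y$ with $\|q_i-q_y\|\le2r_i$. Put $o_i=q_y$. Let $\cD_i^0$ consist of $\hat q_y$ and of the unit vectors in the directions $q_y-q_{y'}$, for all $y'\in Y\setminus\{y\}$ with $\ip{\hat q_y}{\hat q_{y'}}>1/2$.

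If $y'\in Y$ and $\ip{\hat q_y}{\hat q_{y'}}>1/2$, then each point $q_k$ in the ball of $y'$ has $\|\hat q_k-\hat q_{y'}\|\le1/5$, and hence $\ip{\hat q_y}{\hat q_k}>3/10$. These balls are disjoint. So by \eqref{eq:q} there are at most $12n/(\eps d\nu)=12\eps^{-2}$ such $y'$, including $y$ itself. This proves (i).

Part (ii) is clear if $o_i=o_j$, if one of them is $0$, or if $\ip{\hat o_i}{\hat o_j}>1/2$. In the remaining case, $o_i-o_j=\|o_i\|\hat o_i-\|o_j\|\hat o_j$ and $\|o_i\|+\|o_j\|\le2\|o_i-o_j\|$.

Next, define
\[
k_{ij}=\frac{2r_ir_j}{r_i^2+r_j^2+\eps^{-2}\|q_i-q_j\|^2}
=2\int_0^\infty r_ie^{-tr_i^2}\,r_je^{-tr_j^2}\,e^{-t\|q_i-q_j\|^2/\eps^2}\,dt .
\]
Gaussian kernels are positive semidefinite, so $k_{ij}=\ip{g_i}{g_j}$ for some unit vectors $g_i$. Put $\gamma_i=\hat q_i\otimes g_i$. Suppose that $r_i\le r_j$, and let $\ell=\|q_i-q_j\|$. Then
\[
r_i\|\hat q_i-\hat q_j\|\le\ell/5,\qquad r_i^2\|g_i-g_j\|^2=2r_i^2(1-k_{ij})\le(1+\eps^{-2})\ell^2 .
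\]
Hence $\|r_i\gamma_i-r_j\gamma_j\|\le\ell+\ell/5+(1+\eps^{-1})\ell$, which gives (iii).

Finally, for any $i,j$ with $\|q_i-q_j\|\ge r_i$, the denominator of $k_{ij}$ is at least $r_j^2+\eps^{-2}r_i^2$, so $k_{ij}\le\eps$. By \eqref{eq:q},
\[
\sum_j\ip{\gamma_i}{\gamma_j}^4\le\nu+\eps^4\sum_j\ip{\hat q_i}{\hat q_j}^2\le\frac{2\eps n}d .
\]
Summing over $i$ proves (iv).
\end{proof}

\subsection{Structured parts and remainders}

The next lemma writes most of the vectors in a given family as a short combination of vectors from a common list, plus a well-spread remainder. The proof is an energy-decrement argument of the kind used in matching pursuit~\cite{MZ} and in regularity lemmas~\cite{FK,Gowers}. What matters later is that the bounds in (i) and (ii) have product $2\delta$. This makes every remainder nearly orthogonal to every structured part.

\begin{lemma}\label{lem:regularity}
There is a constant $C=C(\eps)$ with the following property. Let $v_1,\dots,v_n\in\R^d$ have norm at most $1$, and let $\cD^0$ be a set of at most $\eps^{-4}d$ unit vectors. Then there exist a finite set $\cD\supseteq\cD^0$ of unit vectors, a subspace $B$ with $\dim B\le2\eps d$, a number $\eta\in[1/C,\delta]$, a set $V_0\subseteq[n]$ with $|V_0|\ge(1-2\eps)n$, and vectors $e_1,\dots,e_n\in B^\perp$ of norm at most $1$, such that the following hold. Here $\bar x$ denotes the orthogonal projection of $x$ onto $B^\perp$.
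\begin{enumerate}[\rm(i)]
\item For $i\in V_0$ we have $\bar v_i-e_i=\sum_{a\in\cD}c_{ia}\bar a$, where at most $C$ coefficients are nonzero and $\sum_a|c_{ia}|\le\delta/\eta$.
\item $|\ip{e_i}{\bar a}|\le2\eta$ for all $i\in V_0$ and $a\in\cD$.
\item $\sum_{i,j}\ip{e_i}{e_j}^4\le2\delta n^2/d$.
\item $\sum_{a\in\cD}\bar a\bar a^T\preceq CI$.
\end{enumerate}
\end{lemma}

\begin{proof}
We maintain a set $\cD$, a subspace $B_0$, and vectors $x_i\in B_0^\perp$. Initially $\cD=\cD^0$, $B_0=0$ and $x_i=v_i$. Write $a'$ for the projection of $a$ onto the current $B_0^\perp$. Let $J=\lceil2/(\eps\delta)\rceil$. In stage $t=1,\dots,J$, put $\eta_t=2^{-t}\delta$ and perform the following operations for as long as one of them is possible.
\begin{enumerate}[(a)]
\item If $|\ip{x_i}a|>\eta_t$ for some $i$ and some $a\in\cD$, replace $x_i$ by $x_i-\eta_t\operatorname{sgn}(\ip{x_i}a)\,a'$.
\item If a unit vector $a$ has $|\ip{x_i}a|>\eta_t$ for more than $\delta n/d$ indices $i$, add $a$ to $\cD$, and apply (a) with this $a$ once to each of these indices.
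\item If a unit vector $b\in B_0^\perp$ has $\sum_i\ip{x_i}b^2>n/(\eps d)$, enlarge $B_0$ by $b$ and project every $x_i$ onto the new $B_0^\perp$.
\end{enumerate}
Operation (a) lowers $\|x_i\|^2$ by at least $\eta_t^2$, and operation (c) lowers $\sum_i\|x_i\|^2$ by more than $n/(\eps d)$. So every stage ends, and $\dim B_0\le\eps d$ throughout.

Let $N_{it}$ be the number of applications of (a) to $i$ in stage $t$, and put $\sigma_{it}=\sum_{s\le t}N_{is}\eta_s$. Since $\sum_sN_{is}\eta_s^2\le1$, we have
\[
\sum_{t=1}^J\eta_t\sigma_{it}=\sum_{s=1}^JN_{is}\eta_s\sum_{t=s}^J\eta_t\le2 .
\]
Hence some $t$ satisfies $\sum_i\eta_t\sigma_{it}\le2n/J\le\eps\delta n$. From now on we use the data at the end of this stage, and put $\eta=\eta_t$.

Each index has undergone (a) at most $\eta^{-2}$ times. So, modulo $B_0$, the vector $v_i-x_i$ is a combination of at most $\eta^{-2}$ elements of $\cD$, with absolute coefficients summing to at most $\sigma_{it}$. All but at most $\eps n$ indices satisfy $\sigma_{it}\le\delta/\eta$. Also, (b) has been applied at most $d/(\delta\eta^2)$ times. Thus $|\cD|\le C_1d$, where $C_1=\eps^{-4}+\delta^{-1}\eta^{-2}$.

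Let $B_1\subseteq B_0^\perp$ be spanned by the eigenvectors of $\sum_{a\in\cD}a'a'^T$ with eigenvalue greater than $C_1/(\eps\eta)^2$. Comparing with the trace gives $\dim B_1\le\eps^2\eta^2d$. Put $B=B_0\oplus B_1$ and $e_i=\bar x_i$. Since (c) is no longer possible,
\[
\sum_i\|x_i-e_i\|^2\le\frac n{\eps d}\dim B_1\le\eps\eta^2n .
\]
So all but at most $\eps n$ indices satisfy $\|x_i-e_i\|\le\eta$. Let $V_0$ be the set of indices that satisfy this inequality and also $\sigma_{it}\le\delta/\eta$.

As $\eta\ge2^{-J}\delta$, parts (i) and (iv) hold with a constant depending only on $\eps$. Since (a) is no longer possible, for $i\in V_0$ we have $|\ip{e_i}{\bar a}|=|\ip{e_i}a|\le|\ip{x_i}a|+\eta\le2\eta$. This is (ii).

For (iii), fix $i$ and note that $\ip{e_i}{e_j}=\ip{e_i}{x_j}$. Since (b) is no longer possible, at most $\delta n/d$ of these numbers exceed $\eta$ in absolute value. Since (c) is no longer possible, their squares sum to at most $n/(\eps d)$. Therefore
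\[
\sum_j\ip{e_i}{e_j}^4\le\frac{\delta n}d+\frac{\eta^2n}{\eps d}\le\frac{2\delta n}d .\qedhere
\]
\end{proof}

\subsection{Construction of the test motions}

We now combine the two decompositions.

\begin{lemma}\label{lem:large}
Suppose that $n\ge d/\eps$. There are linear maps $\Theta_1,\dots,\Theta_n$ as in Lemma~\ref{lem:test} such that
\[
\sum_i\|\Theta_i\|_F^2-\|\Theta\Pi\|_F^2\ge(1-O(\sqrt\eps))\,dn
\]
and $\|(\Theta_i-\Theta_j)d_{ij}\|\le1+O(\eps)$ for all $i\ne j$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:centers}, and then apply Lemma~\ref{lem:regularity} with
\[
v_i=\frac{q_i-o_i}{10r_i},\qquad\cD^0=\bigcup_i\cD_i^0 .
\]

\smallskip\noindent\emph{Definition of the maps.}
Let $\cE=\R^d\oplus\cE_0$, an orthogonal sum. For $i\in V_0$ put
\[
z_i=10r_ie_i+\eps^2r_i\gamma_i\in\cE,\qquad u_i=\hat z_i .
\]
Then $\eps^2r_i\le\|z_i\|\le11r_i$. Hence $|\ip{u_i}{u_j}|\le100\eps^{-4}|\ip{e_i}{e_j}|+|\ip{\gamma_i}{\gamma_j}|$. As $\delta=\eps^{17}$, Lemma~\ref{lem:centers}(iv) and Lemma~\ref{lem:regularity}(iii) give
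\begin{equation}\label{eq:spread}
\sum_{i,j\in V_0}\ip{u_i}{u_j}^4=O(\eps n^2/d).
\end{equation}

Let $H$ be the graph on $\cD$ in which distinct $a,b$ are adjacent when $|\ip{\bar a}{\bar b}|>\eta^2$. By Lemma~\ref{lem:regularity}(iv), its degrees are at most $C\eta^{-4}\le C^5$. For $i\in V_0$, let $\cD_i=\cD_i^0\cup\{a:c_{ia}\ne0\}$. This set has size at most $C'=C+\eps^{-3}$. Let $\mathcal N_i$ be the set of vertices of $H$ within distance $2C'$ of $\cD_i$. The size of $\mathcal N_i$ is bounded in terms of $\eps$ alone, so $|\mathcal N_i|+1\le\eps d$. Define
\[
W_i=\{x\in\R^d: x\text{ is orthogonal to }A,\ B,\ e_i\text{ and }\mathcal N_i\}.
\]
Then $\dim W_i\ge(1-4\eps)d$. Let $P_i$ be the orthogonal projection of $\cE$ onto $W_i$. It annihilates $A$, $B$, $\cE_0$, $z_i$, and $\bar a$ for every $a\in\mathcal N_i$. Put
\[
\Theta_i=\Phi_{u_i}P_i|_{\R^d}\quad(i\in V_0),\qquad\Theta_i=0\quad(i\notin V_0).
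\]

\smallskip\noindent\emph{The norm and the trivial component.}
Since $W_i\perp u_i$, we have
\[
\sum_i\|\Theta_i\|_F^2=\sum_{i\in V_0}\dim W_i\ge(1-6\eps)dn .
\]
Let $\Theta_i'=\Phi_{u_i}|_{\R^d}$ for $i\in V_0$, and $\Theta_i'=0$ otherwise. Then $\|\Theta-\Theta'\|_F^2\le4\eps dn$. Let $Z$ be the $n\times n$ matrix with entries $\ip{u_i}{u_j}^2$ on $V_0\times V_0$ and zeros elsewhere. For $f\in\R^n$, the bound $\|\Phi(S)\|\le\|S\|_F$ gives
\[
\Big\|\sum_if(i)\Theta_i'\Big\|_F^2\le d\,\Big\|\sum_{i\in V_0}f(i)u_iu_i^T\Big\|_F^2=d\,f^TZf .
\]
By the second part of Lemma~\ref{lem:test}, the Cauchy--Schwarz inequality and \eqref{eq:spread},
\[
\|\Theta'\Pi\|_F^2\le d\sum_{k=0}^df_k^TZf_k\le d\sqrt{d+1}\,\|Z\|_F=O(\sqrt\eps\,dn).
\]
Hence $\|\Theta\Pi\|_F^2=O(\sqrt\eps\,dn)$, and the first assertion follows.

\smallskip\noindent\emph{Splitting the difference of two points.}
Each $\Theta_i$ has norm at most $1$, so the second assertion is clear unless $i,j\in V_0$. Fix such a pair with $r_i\ge r_j$, and put
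\[
\ell=\|p_i-p_j\|,\qquad h=\ell+r_i+r_j,\qquad y=10(r_ie_i-r_je_j).
\]
Since $q_i=o_i+10r_iv_i$, Lemma~\ref{lem:centers}(i),(ii) and Lemma~\ref{lem:regularity}(i) give
\[
\bar q_i-\bar q_j=y+\sum_{a\in\cD_i\cup\cD_j}c_a\bar a,\qquad
\sum_a|c_a|\le2\|o_i-o_j\|+10(r_i+r_j)\frac\delta\eta\le\frac{30\delta h}\eta .
\]
Consider the components of the subgraph of $H$ induced on $\cD_i\cup\cD_j$. Each has at most $2C'$ vertices. So a component that meets $\cD_i$ lies in $\mathcal N_i$, and a component that meets $\cD_j$ lies in $\mathcal N_j$. Split $\sum_ac_a\bar a$ as $s+\alpha+\beta$, where $s$ collects the components that meet both sets, $\alpha$ those that meet only $\cD_i$, and $\beta$ those that meet only $\cD_j$. Then $P_is=P_js=P_i\alpha=P_j\beta=0$. Since $p_i-\bar q_i$ and $p_j-\bar q_j$ lie in $A+B$, and $y-(z_i-z_j)\in\cE_0$, we obtain
\begin{equation}\label{eq:split}
p_i-p_j=\zeta+\alpha+\beta+z_i-z_j\qquad\text{with }P_i\zeta=P_j\zeta=0 .
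\end{equation}

No edge of $H$ joins two different components. So the inner product of any two of $s,\alpha,\beta$ is at most $\eta^2(30\delta h/\eta)^2=900\delta^2h^2$ in absolute value. By Lemma~\ref{lem:regularity}(ii), the inner product of any of them with $e_i$ or $e_j$ is at most $60\delta h$ in absolute value. It follows that \eqref{eq:split} satisfies the hypotheses of Lemma~\ref{lem:pair}(ii) with
\[
\kappa=600\,\delta h/\eps^2 .
\]
It also follows that
\[
\ell^2\ge\|\bar q_i-\bar q_j\|^2=\|s+\alpha+\beta+y\|^2\ge\|\alpha\|^2+\|\beta\|^2+\|y\|^2-O(\delta h^2).
\]
By Lemma~\ref{lem:centers}(iii), $\|z_i-z_j\|^2\le\|y\|^2+4\eps^2\ell^2$. Therefore
\begin{equation}\label{eq:pyth}
\|\alpha\|^2+\|\beta\|^2+\|z_i-z_j\|^2\le(1+4\eps^2)\ell^2+O(\delta h^2).
\end{equation}

\smallskip\noindent\emph{Short pairs.}
Suppose that $\ell\le\eps^3r_i$. Then $h\le3r_i$, and \eqref{eq:pyth} gives $\|z_i-z_j\|=O(\eps^3r_i)$. As $\|z_i\|\ge\eps^2r_i$, we get $\|u_i-u_j\|=O(\eps)$. Lemma~\ref{lem:pair}(i) now gives the second assertion.

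\smallskip\noindent\emph{Long pairs.}
Suppose that $\ell>\eps^3r_i$. Then $h\le3\eps^{-3}\ell$, so
\[
\delta h^2=O(\eps^{11}\ell^2),\qquad\kappa=O(\eps^{12}\ell),\qquad\|z_i\|+\|z_j\|=O(\eps^{-3}\ell).
\]
Lemma~\ref{lem:pair}(ii) and \eqref{eq:pyth} give $\|(\Theta_i-\Theta_j)(p_i-p_j)\|\le(1+O(\eps))\ell$, as required.
\end{proof}

When there are few vertices, each vertex can be moved on its own.

\begin{lemma}\label{lem:small}
Suppose that $d+1\le n<d/\eps$. There are linear maps $\Theta_1,\dots,\Theta_n$ as in Lemma~\ref{lem:test} such that
\[
\sum_i\|\Theta_i\|_F^2-\|\Theta\Pi\|_F^2\ge(1-4\eps)\Big(dn-\binom{d+1}2\Big)
\]
and $\|(\Theta_i-\Theta_j)d_{ij}\|^2\le1/(1-\eps)$ for all $i\ne j$.
\end{lemma}

\begin{proof}
Write $i\sim j$ if $|\ip{\hat q_i}{\hat q_j}|>\eps$; in particular $i\sim i$. By \eqref{eq:q}, for each $i$ there are at most $n/(\eps^3d)\le\eps^{-4}\le\eps d$ such $j$. Let $P_i$ be the orthogonal projection of $\R^d$ onto the orthogonal complement of $A+\operatorname{span}\{q_j:j\sim i\}$. Its rank is at least $(1-2\eps)d$. Put $\Theta_iv=1_i\otimes P_iv$.

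Then $\Theta$ is an orthogonal projection, so $\|\Theta\Pi\|_F^2\le\binom{d+1}2$. Since $\binom{d+1}2\le dn/2$, the first assertion follows. For $i\ne j$ we have
\[
\|(\Theta_i-\Theta_j)(p_i-p_j)\|^2=\|P_iq_j\|^2+\|P_jq_i\|^2 .
\]
This is zero if $i\sim j$. Otherwise it is at most $\|q_i\|^2+\|q_j\|^2\le\|q_i-q_j\|^2/(1-\eps)$, and \eqref{eq:q} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Insert the maps from Lemma~\ref{lem:large} or Lemma~\ref{lem:small} into Lemma~\ref{lem:test}. In both cases,
\[
\lambda(G,p)\le(1+O(\sqrt\eps))\,\frac{|E|}{dn-\binom{d+1}2}.
\]
This holds for every $p$ in general position, and the lower bound needed on $d$ depends only on $\eps$. Taking the supremum over $p$ and renaming $\eps$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The upper bounds follow from Theorem~\ref{thm:main}. In (ii) we also use that $n/d\to\infty$, and that $|E|=(1+o(1))n^2\xi/2$ with probability tending to $1$.

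For the lower bound in (i), put $t=k/d\geq3$. By repeated $2$-lifts of $K_{t,t}$, Marcus, Spielman and Srivastava~\cite{MSS} obtain, for every $j\ge0$, a $t$-regular bipartite graph $H_j$ with $2^jt$ vertices on each side and $a_1(H_j)\ge t-2\sqrt{t-1}$. Take $d$ parts of size $2^{j+1}t$. Place a copy of $H_j$ inside each part and a copy of $H_{j+1}$ between each two parts. The resulting graph is $k$-regular, and Lemma~\ref{lem:partition} gives $a_d\ge t/2-\sqrt{t-1}$.

For the lower bound in (ii), fix a partition of $[n]$ into $d$ parts whose sizes differ by at most one. The Laplacian of each of the $\binom{d+1}2$ subgraphs in Lemma~\ref{lem:partition} is a sum of independent positive semidefinite matrices of norm at most $2$. On the orthogonal complement of the constant vectors, its expectation has smallest eigenvalue at least $\mu=\xi\lfloor n/d\rfloor$. By the matrix Chernoff bound~\cite{Tropp}, the subgraph has $a_1<(1-\tau)\mu$ with probability at most $ne^{-\tau^2\mu/4}$, for $0<\tau<1$. Since $\mu/\log n\to\infty$, we can let $\tau\to0$ slowly and take a union bound.
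\end{proof}

\section{Complete frameworks and proof of Theorem~\ref{thm:complete}}

This section does not use Section~3. We write $x_+=\max\{x,0\}$.

\subsection{The largest eigenvalues of the diagonal blocks}

For distinct points $p_1,\dots,p_m\in\R^d$, let $\mu_i$ be the largest eigenvalue of
\[
D_i=\sum_{j\ne i}d_{ij}d_{ij}^T .
\]
This is the $i$-th diagonal block of $L(K_m,p)$, and it has trace $m-1$. The next lemma shows that the numbers $\mu_i$ substantially exceed, in total, any threshold below $m/2$.

\begin{lemma}\label{lem:peel}
Let $2\theta\ge2$ be an integer. For any $m\ge2\theta$ distinct points,
\[
\sum_{i=1}^m(\mu_i-\theta)_+\ge\varphi(m):=\frac{(m-2\theta)(2m-\theta)}6 .
\]
\end{lemma}

\begin{proof}
We use induction on $m$. The case $m=2\theta$ is trivial. Let $m>2\theta$, and put $\Delta=\varphi(m)-\varphi(m-1)=(4m-2-5\theta)/6$. If $\mu_i-\theta\ge\Delta$ for some $i$, delete the point $p_i$. This does not increase any other $\mu_j$, so the induction hypothesis gives the claim. We may therefore assume that
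\begin{equation}\label{eq:room}
m-\mu_i>m-\theta-\Delta>\frac{2m-\theta}6\qquad\text{for all }i .
\end{equation}

Translate the points so that $\sum_ip_i=0$, and put $\sigma^2=\frac1m\sum_i\|p_i\|^2$. By the Cauchy--Schwarz inequality,
\[
m^2\|p_i\|^4=\Big(\sum_j\ip{p_i}{p_i-p_j}\Big)^2\le\ip{D_ip_i}{p_i}\sum_j\|p_i-p_j\|^2\le\mu_i\|p_i\|^2\cdot m(\|p_i\|^2+\sigma^2).
\]
Hence $m-\mu_i\le m\sigma^2/(\|p_i\|^2+\sigma^2)$, which is also true if $p_i=0$. Summing the reciprocals gives $\sum_i1/(m-\mu_i)\ge2$. Therefore
\[
\sum_i\frac{(\mu_i-\theta)_+}{m-\mu_i}\ge\sum_i\frac{\mu_i-\theta}{m-\mu_i}=(m-\theta)\sum_i\frac1{m-\mu_i}-m\ge m-2\theta .
\]
Combining this with \eqref{eq:room} completes the proof.
\end{proof}

\subsection{Quadratic test motions}

For symmetric configurations we use the maps $\Phi(S)$ of Section~2, after projecting away from the range of $\Phi(I)$.

\begin{lemma}\label{lem:moments}
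Let $d\ge3$, and suppose that the image of $p$ affinely spans $\R^d$. Write $p_i=\|p_i\|u_i$ with unit vectors $u_i$, and put $S_i=u_iu_i^T-\frac1n\sum_ju_ju_j^T$. If $\sum_i\ip v{p_i}S_i=0$ for all $v\in\R^d$, then $\lambda(K_n,p)\le n/(2d)$.
\end{lemma}

\begin{proof}
Take $\cE=\R^d$. For a symmetric matrix $S$ with trace zero, put
\[
\Phi^\circ(S)=\Phi(S)+\frac1{d-1}\Phi(I)S .
\]
By \eqref{eq:Phi}, we have $\Phi(I)^T\Phi(I)=(d-1)I$ and $\Phi(I)^T\Phi(S)=-S$. Hence
\begin{equation}\label{eq:traceless}
\Phi^\circ(S)^T\Phi^\circ(S)=\|S\|_F^2\,I-\frac d{d-1}S^2 .
\end{equation}
Let $\Theta_i=\Phi^\circ(S_i)$. We have $\sum_iS_i=0$, so the hypothesis and the second part of Lemma~\ref{lem:test} give $\Theta\Pi=0$. By \eqref{eq:traceless},
\[
\sum_i\|\Theta_i\|_F^2=\frac{d(d-2)}{d-1}\sum_i\|S_i\|_F^2 .
\]
This is positive, because $d\ge3$ and the points are not collinear.

The matrix $S=S_i-S_j$ is either zero, or has trace zero and range $\operatorname{span}(u_i,u_j)$. In the second case $S^2$ acts on this plane as multiplication by $\|S\|_F^2/2$, and the plane contains $d_{ij}$. So \eqref{eq:traceless} gives
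\[
\sum_{i<j}\|(\Theta_i-\Theta_j)d_{ij}\|^2\le\frac{d-2}{2(d-1)}\sum_{i<j}\|S_i-S_j\|_F^2=\frac{n(d-2)}{2(d-1)}\sum_i\|S_i\|_F^2 .
\]
The claim now follows from Lemma~\ref{lem:test}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
(i) Put $\lambda=\frac n{2(d-1)}+1$. For $(d,n)=(3,6)$, the trace bound \eqref{eq:trace} gives $a_3(K_6)\le5/2=\lambda$. In the other cases, suppose that $\lambda(K_n,p)\ge\lambda$ for some $p$ in general position. Then $L(K_n,p)\succeq\lambda(I-\Pi)$ by \eqref{eq:gap}.

Write $\Pi=\Pi_0+\Pi_1$, where $\Pi_0$ is the orthogonal projection onto the translations. The diagonal blocks of $\Pi_0$ equal $I/n$, and $\Pi_1$ is an orthogonal projection of rank $\binom d2$. Let $U_i$ be the space of motions that are supported on $i$ and orthogonal to a fixed top eigenvector of $D_i$. It has dimension $d-1$. Let $t_i\ge0$ be the trace of the compression of $\Pi_1$ to $U_i$. The spaces $U_i$ are mutually orthogonal, so $\sum_it_i\le\binom d2$.

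Compressing $L(K_n,p)\succeq\lambda(I-\Pi)$ to $U_i$ and taking traces gives
\[
n-1-\mu_i\ge\lambda\Big((d-1)\Big(1-\frac1n\Big)-t_i\Big).
\]
Put $\theta=n-\lambda(d-1)=n/2-d+1\ge1$. Then $\lambda t_i\ge\mu_i-(1-1/n)\theta\ge\mu_i-\theta$. By Lemma~\ref{lem:peel},
\[
\frac{dn}4+\frac{d(d-1)}2=\lambda\binom d2\ge\sum_i(\mu_i-\theta)_+\ge(d-1)\Big(\frac n2+\frac{d-1}3\Big).
\]
This simplifies to $3n(d-2)\le2(d-1)(d+2)$. That inequality fails for $d\ge4$ and $n\ge2d$, and also for $d=3$ and $n\ge7$. This contradiction proves (i).

(ii) Move the center of symmetry to the origin. Opposite nonzero points have the same matrix $S_i$, so the terms of $\sum_i\ip v{p_i}S_i$ cancel in pairs. Lemma~\ref{lem:moments} applies.
\end{proof}

\section{Concluding remarks}

Let $c_d$ be the least constant such that
\[
a_d(G)\le c_d\,\frac{|E|}{dn-\binom{d+1}2}
\]
for all graphs on $n\ge d+1$ vertices. Complete graphs and \eqref{eq:trace} show that $c_1=c_2=2$, while Theorem~\ref{thm:main} shows that $c_d\to1$. Our test motions depend only on the placement. So the theorem also holds, with the same proof, for nonnegative edge weights, with $|E|$ replaced by the total weight.

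The rate of convergence given by the proof is very slow. On the other side, the balanced complete $2d$-partite graph has $a_d\ge n/(2d)$~\cite{LNPR1}, which gives $c_d\ge2d/(2d-1)$. It is natural to ask whether $c_d=1+O(1/d)$, and whether $c_3<2$.

For complete graphs and fixed $d\ge3$, every limit point of $a_d(K_n)/n$ lies between $\frac1{2d}$ and $\frac1{2(d-1)}$. Our results do not decide the exact formula in Conjecture~\ref{conj}. They do show that a placement with spectral gap above $n/(2d)$ must violate the third-moment condition of Lemma~\ref{lem:moments} for every choice of origin.

\end{document}
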